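\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\title{Fixed Point Sets and Orbit Spaces of Group Actions on Absolute Retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bb}{\mathbb}
\newcommand{\Map}{\operatorname{Map}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
The Conner conjecture, proved by Oliver, says that the orbit space of a compact Lie group action on a disk is contractible. We show that it fails for the Hilbert cube, for every nontrivial compact Lie group. The orbit space is neither contractible nor an ANR, and this is detected by $K$-theory. We also show that the converse of Smith theory fails for compact absolute retracts, through an obstruction that comes from the Sullivan conjecture. Finally, we answer Jaworowski's problem in the negative: an action on Hilbert space with one fixed point, and free elsewhere, need not be an equivariant ANR.
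\end{abstract}

\section{Introduction}

The theorem of P.~A.~Smith \cite{smith}, that the fixed set of a ${\bb Z}_p$-action on a contractible space is ${\bb F}_p$-acyclic, needs no bound on the dimension. With \v{C}ech cohomology it holds for all compact spaces \cite[Chapter III]{bredon}. L.~Jones \cite{jones} proved its converse for finite complexes. Cappell, Weinberger and Yan \cite{cwy} extended the converse to arbitrary homotopy types, and to semi-free actions on compact $G$-ANRs (equivariant absolute neighborhood retracts). They found that the only further obstruction is an element of an algebraic $K$-group.

In finite dimensions, two classical theorems say what an action on an absolute retract (AR) looks like and when it is a $G$-ANR.

\begin{theorem*}
Suppose a compact Lie group $G$ acts with finitely many orbit types on a finite dimensional compact AR $X$.
\begin{enumerate}
\item {\rm (Floyd \cite{floyd}, Conner \cite{conner}, Oliver \cite{oliver})} The orbit space $X/G$ is an AR. In particular, it is contractible.
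\item {\rm (Jaworowski \cite{jaw1})} If the fixed sets of all closed subgroups are ANRs, then $X$ is a $G$-ANR.
\end{enumerate}
\end{theorem*}

Whether the dimension hypothesis is needed is an old question; see the problem lists \cite{west,antonyan2}. Antonyan \cite{antonyan1} proved that the orbit space of a $G$-ANR is an ANR in any dimension. For general actions, as far as we know, the first statement was undecided even for involutions of the Hilbert cube $Q=[0,1]^{\infty}$. The second statement, asked for all metrizable $G$-spaces with finitely many orbit types, is known as Jaworowski's problem \cite{jaw2,antonyan2}.

We show that both statements fail in infinite dimensions, and that the converse of Smith theory fails as well.

All our spaces are metrizable. For a tower ${\bf X}=(X_0\leftarrow X_1\leftarrow\cdots)$ of finite complexes, let $\hat{T}({\bf X})$ be obtained from the mapping telescope by coning off $X_0$ and adding one point at infinity. This is a compact space, and it is an ANR away from that point. Three examples show what can happen.

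\begin{example}\label{ex1}
Let $M$ be a mod $2$ Moore space with an Adams map $\Sigma^8M\to M$, and let $F=\hat{T}(M\leftarrow\Sigma^8M\leftarrow\Sigma^{16}M\leftarrow\cdots)$. All homotopy groups and reduced \v{C}ech cohomology groups of $F$ vanish, but its reduced complex $K$-theory is ${\bb Z}_2$. We will see that $F$ is the fixed set of an involution of $Q$. For every such involution, the orbit space has reduced $K$-theory ${\bb Z}_2$. So it is not contractible.
\end{example}

\begin{example}\label{ex2}
There is another tower, also made of finite complexes with finite homology and with connectivity tending to infinity, for which $\hat{T}({\bf X})$ is not the fixed set of an involution of any compact AR. Neither homotopy groups nor ordinary cohomology, global or local, distinguish this space from the one in Example \ref{ex1}.
\end{example}

\begin{example}\label{ex3}
The Hilbert space $\ell^2$ has an involution with exactly one fixed point whose orbit space is not locally contractible. Arbitrarily close to the image of the fixed point, the orbit space contains copies of $K({\bb Z}_2,1)$ that cannot be contracted in one given neighborhood.
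\end{example}

The general results are as follows. We write $K^*=K^0\oplus K^1$ for complex $K$-theory, and ${\bb Z}_p$ for the cyclic group of prime order $p$.

\begin{theorem}\label{orbit}
Every nontrivial compact Lie group $G$ acts on the Hilbert cube, with at most three orbit types, so that the orbit space is not contractible and is not an ANR. If $G$ contains ${\bb Z}_p$, then the action can be chosen so that all homotopy groups of $Q/G$ vanish and
\[
\tilde{K}^*(Q/G)\cong({\bb Z}_p)^{p-1}.
\]
\end{theorem}

We will see that the $K$-theory of the orbit space is forced by the $K$-theory of the fixed set. Theorem \ref{orbit} therefore rests on the following partial converse of Smith theory.

\begin{theorem}\label{realize}
Suppose $k\ge 1$, and $v_s\colon\Sigma^kM_{s+1}\to M_s$, $s\ge 0$, are based maps of finite simplicial complexes. Let ${\bf X}$ be the tower with $X_s=\Sigma^{ks}M_s$ and with maps $\Sigma^{ks}v_s$. Then for every prime $p$, the space $\hat{T}({\bf X})$ is the fixed set of a ${\bb Z}_p$-action on the Hilbert cube.
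\end{theorem}

The suspensions cannot be replaced by connectivity.

\begin{theorem}\label{nonrealize}
There is a compact space that is $n$-connected and locally $n$-connected for all $n$, and is not the fixed set of a ${\bb Z}_p$-action on a compact contractible space, for any prime $p$.
\end{theorem}

Such a space is acyclic and cohomologically locally connected with any coefficients. So it satisfies both the global and the local conclusions of Smith theory. The last result answers Jaworowski's problem.

\begin{theorem}\label{jaworowski}
Every nontrivial compact Lie group $G$ acts on $\ell^2$, with one fixed point and freely elsewhere, so that the orbit space is not locally contractible. In particular, there are two orbit types and the fixed sets of all closed subgroups are ARs, but the $G$-space is not a $G$-ANR.
\end{theorem}

The space in Theorem \ref{jaworowski} is not compact. We do not settle the compact case of Jaworowski's problem. By West and Wong \cite{ww}, that case includes Anderson's question whether all involutions of $Q$ with one fixed point are conjugate.

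The closest earlier work is by van Mill and West. In \cite{mw2} they use the obstruction of \cite{cwy} to realize spaces as fixed sets of semi-free actions on Hilbert cube manifolds, under hypotheses such as finite dimensionality. In \cite{mw1} they classify the involutions $x\mapsto -x$ of separable Fr\'echet spaces. The involution in Example \ref{ex3} is conjugate to none of these.

Several ingredients are borrowed. The tower of Adams maps is due to Kahn \cite{kahn}, and Taylor \cite{taylor} used it for his counterexample in shape theory. In Theorem \ref{realize} we use the $p$-th smash power to trade a trivial suspension for a suspension by the regular representation. This device is familiar from the lower bound for root invariants \cite{jdsjones,bg}. Miller's theorem was first used to build infinite dimensional compacta by Dydak and Walsh \cite{dw}, and its effect on connected covers is the subject of Neisendorfer \cite{neisendorfer}. What we add is the use of Euler classes to make an equivariant tower non-equivariantly trivial without changing its fixed sets, together with the obstruction in Proposition \ref{nonlinear} to doing this in general.

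\section{Smith Conditions}
\label{scondition}

Throughout the paper, $C={\bb Z}_p$, and $L$ is the complex line on which a generator of $C$ acts by $e^{2\pi i/p}$. For a representation $U$, we denote by $S(U)$ the unit sphere and by $S^U$ the one point compactification, based at infinity. The union $S(\infty L)$ of the spheres $S(rL)$ is a contractible free $C$-complex. A $C$-map to a based $C$-space is {\em $C$-null} if it is $C$-homotopic to the constant map to the base point. Mapping spaces and homotopies are unbased unless we say otherwise.

We prove two facts about fixed sets of actions on compact spaces. The first is a non-linear form of the Smith condition. Let $P$ be a connected based finite complex with trivial action. The fixed set of $P\wedge S^{aL}$ is $P$. For a map $h\colon F\to P$ and for $a\ge 0$, $1\le r\le\infty$, we define the $C$-map
\[
h_{a,r}\colon F\times S(rL)\to P\wedge S^{aL},\qquad (x,z)\mapsto h(x)\wedge 0.
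\]

\begin{proposition}\label{nonlinear}
Suppose $F$ is the fixed set of a $C$-action on a compact contractible space $X$. Then for every map $h\colon F\to P$ there is $a$ such that $h_{a,r}$ is $C$-null for all $r$.
\end{proposition}

\begin{proof}
We may assume $F\ne\emptyset$. We first extend $h$ to a $C$-map $X\to P\wedge S^{aL}$.

Since $P$ is an ANR, $h$ extends over a neighborhood of $F$ in $X/C$. This gives an invariant open set $N\supset F$ and an invariant map $\bar{h}\colon N\to P$. Choose an invariant open set $N'\supset F$ with closure in $N$. For any $x\notin F$, an equivariant embedding of the orbit of $x$ in $L$ extends to a $C$-map $X\to L$, by the Tietze theorem and averaging. Since $X-N'$ is compact, finitely many of these maps give, after scaling, a $C$-map $u\colon X\to aL$ with $|u|\ge 1$ outside $N'$. It vanishes on $F$. Regard $S^{aL}$ as $aL$ with the set $\{|w|\ge 1\}$ collapsed. Define $\hat{h}(x)=\bar{h}(x)\wedge u(x)$ for $x\in N$, and send the rest of $X$ to the base point. Then $\hat{h}$ is a $C$-map from $X$ to $A=P\wedge S^{aL}$ that extends $h$.

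Since $X$ is contractible, the inclusion $A\to\Map(X,A)$ of the constant maps is a $C$-map and a non-equivariant homotopy equivalence. It therefore induces a bijection on $C$-homotopy classes of maps from the free $C$-complex $S(rL)$. The inverse bijection is induced by evaluation at a point $x_0\in F$. We apply this to the constant map $S(rL)\to\Map(X,A)$ with value $\hat{h}$, and find that
\[
X\times S(rL)\to A,\qquad (x,z)\mapsto\hat{h}(x),
\]
is $C$-homotopic to the constant map with value $h(x_0)\wedge 0$. Since $A^C=P$ is connected, this map is $C$-null. Its restriction to $F\times S(rL)$ is $h_{a,r}$.
\end{proof}

The second fact computes the $K$-theory of the orbit space from that of the fixed set. We use equivariant $K$-theory of compact pairs as in Segal \cite{segal}.

\begin{proposition}\label{ktheory}
Suppose $C$ acts on a compact space $X$ with $\tilde{K}^*(X)=0$ and with nonempty fixed set $F$. If every element of $\tilde{K}^*(F)$ has order a power of $p$, then
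\[
\tilde{K}^{i+1}(X/C)\cong\tilde{K}^i(F)^{p-1}.
\]
\end{proposition}

\begin{proof}
Choose a base point in $F$. Let $R={\bb Z}[L]/(L^p-1)$ be the representation ring, and let $e=1-L$. The Thom isomorphism gives an exact sequence
\[
\cdots\to\tilde{K}_C^i(X)\xrightarrow{e}\tilde{K}_C^i(X)\to\tilde{K}_C^i(X\wedge S(L)_+)\to\cdots.
\]
The circle $S(L)$ consists of one free orbit of $0$-cells and one free orbit of $1$-cells. Each contributes a copy of $\tilde{K}^*(X)=0$ to the third term. Therefore $e$ acts invertibly on $\tilde{K}_C^*(X)$.

On the other hand, every element of $K_C^*(X,F)$ comes from $K_C^*(O)$ for some invariant open set $O$ whose closure $\bar{O}$ misses $F$. This group is a module over $K_C(\bar{O})=K(\bar{O}/C)$. The element $e$ has rank zero, so it is nilpotent in this ring. Hence $K_C^*(X,F)[e^{-1}]=0$, and
\[
\tilde{K}_C^*(X)=\tilde{K}_C^*(X)[e^{-1}]\cong\tilde{K}_C^*(F)[e^{-1}]=\tilde{K}^*(F)\otimes R[e^{-1}].
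\]
The prime $p$ is invertible in $R[e^{-1}]={\bb Z}[e^{2\pi i/p},\frac{1}{p}]$. We conclude that $\tilde{K}_C^*(X)=0$. So the coboundary
\[
\delta_C\colon\tilde{K}^i(F)\otimes R\to K_C^{i+1}(X,F)
\]
is an isomorphism.

Since $C$ acts freely on $X-F$, pulling back along the orbit map identifies $K^*(X/C,F)$ with $K_C^*(X,F)$. By naturality, the coboundary $\delta$ of the pair $(X/C,F)$ is the restriction of $\delta_C$ to $\tilde{K}^i(F)\otimes 1$. Thus $\delta$ is injective in all degrees, and the exact sequence of the pair gives
\[
\tilde{K}^{i+1}(X/C)\cong\operatorname{coker}\delta\cong\tilde{K}^i(F)\otimes(R/{\bb Z})\cong\tilde{K}^i(F)^{p-1}.\qedhere
\]
\end{proof}

In particular, if a compact AR has a single fixed point, then its orbit space has trivial $K$-theory. This is why our compact examples do not touch Anderson's question.

\section{Proof of Main Theorems}
\label{proof}

This section proves Theorems \ref{realize}, \ref{nonrealize} and \ref{jaworowski}. Theorem \ref{orbit} follows from the calculation in Section \ref{calculation}.

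Let ${\bf A}$ be a tower of nonempty compact ANRs. Let $T=T({\bf A})$ be the union of the cone on $A_0$ and the mapping cylinders of the maps $A_{s+1}\to A_s$. It is a contractible, locally compact ANR, and $\hat{T}({\bf A})=T\cup\{\infty\}$ is its one point compactification. There is a height function $T\to[-1,\infty)$ that equals $s$ on $A_s$. The part $T_{\ge s}$ deformation retracts to $A_s$, and $T_{>s}$ is homotopy equivalent to $A_{s+1}$. The inclusions among these parts correspond to the maps in the tower. If a compact Lie group acts on the tower, then the construction commutes with taking fixed sets and orbit spaces.

Let $F_s$ be the quotient of $\hat{T}({\bf A})$ by $T_{\ge s}\cup\{\infty\}$. Since $T$ is contractible, $F_s$ is homotopy equivalent to the unreduced suspension $SA_s$, compatibly with the maps in the tower. We have
\begin{equation}\label{limit}
\hat{T}({\bf A})=\varprojlim F_s,\qquad F_s\simeq SA_s.
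\end{equation}
The following is proved in the appendix.

\begin{lemma}\label{telescope}
Let ${\bf A}$ be a tower of nonempty compact ANRs.
\begin{enumerate}
\item If all maps $A_{s+1}\to A_s$ are null-homotopic, then $\hat{T}({\bf A})$ is an AR.
\item If the connectivity of $A_s$ tends to infinity, then $\hat{T}({\bf A})$ is $n$-connected and locally $n$-connected for all $n$.
\end{enumerate}
\end{lemma}

We pass from ARs to $Q$ and $\ell^2$ by two product theorems. By Edwards (see \cite{chapman}), $X\times Q\cong Q$ for every compact AR $X$. By Toru\'nczyk \cite{torunczyk}, $X\times\ell^2\cong\ell^2$ for every separable, completely metrizable AR $X$.

\begin{proof}[Proof of Theorem \ref{realize}]
Write the real regular representation of $C$ as ${\bb R}\oplus V$, so that $V^C=0$ and $\dim V=p-1$. For a based space $M$, let $N(M)=M^{\wedge p}$, with $C$ permuting the factors cyclically. The fixed set of $N(M)$ is the diagonal copy of $M$. Moreover,
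\[
N(\Sigma^kM)=S^k\wedge S^{kV}\wedge N(M).
\]
We define finite $C$-complexes
\[
A_s=S^{ks}\wedge S^{kV}\wedge N(M_s),
\]
and $C$-maps
\begin{equation}\label{bonding}
A_{s+1}=S^{ks}\wedge N(\Sigma^kM_{s+1})
\xrightarrow{1\wedge N(v_s)}
S^{ks}\wedge N(M_s)
\subset
S^{ks}\wedge S^{kV}\wedge N(M_s)=A_s.
\end{equation}
The inclusion is induced by $S^0=\{0,\infty\}\subset S^{kV}$.

On fixed sets, the inclusion is the identity, and \eqref{bonding} becomes $\Sigma^{ks}v_s\colon X_{s+1}\to X_s$. Therefore $\hat{T}({\bf A})^C=\hat{T}({\bf X})$. If we forget the action, then the inclusion is null-homotopic, because $S^{kV}$ is connected. By Lemma \ref{telescope}, $\hat{T}({\bf A})$ is a compact AR.

Finally, let $C$ act on $Q$ by regarding $Q$ as a countable product of unit disks of $L$. This action has a single fixed point. So $\hat{T}({\bf A})\times Q$ is a Hilbert cube with fixed set $\hat{T}({\bf X})$.
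\end{proof}

Theorem \ref{nonrealize} uses two forms of the Sullivan conjecture.

\begin{enumerate}
\item[(S1)] {\em Let $X'\to X$ be a map of connected complexes. Suppose its homotopy fiber is connected and has only finitely many nonzero homotopy groups, all finite. Then $\Map(X,A)\to\Map(X',A)$ is a weak equivalence for every finite complex $A$.}

By Miller \cite{miller}, $A\to\Map(B\pi,A)$ is a weak equivalence for every finite group $\pi$. The Zabrodsky lemma \cite[Section 9]{miller} says that a fibration over a connected base, whose fiber $W$ satisfies $A\simeq\Map(W,A)$, induces a weak equivalence on $\Map(-,A)$. We get (S1) by applying the lemma to the path fibrations of Eilenberg--MacLane spaces, then to the Postnikov tower of the fiber, and then to $X'\to X$.

\item[(S2)] {\em Let $A$ be a finite $C$-complex. Suppose $A$ and $A^C$ are simply connected and their homotopy groups are finite $p$-groups. Then $A^C\to\Map^C(S(\infty L),A)$ is a weak equivalence.}

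This is the theorem of Carlsson \cite{carlsson}, Dwyer--Miller--Neisendorfer \cite{dmn} and Lannes \cite{lannes}, in the case that $A$ and $A^C$ are already $p$-complete.
\end{enumerate}

We also use the following compactness principle.

\begin{enumerate}
\item[(S3)] {\em Let $A$ be a simply connected based $C$-complex with finite homotopy groups. Let $K$ be an increasing union of finite free $C$-complexes $K_j$. If a $C$-map $K\to A$ is $C$-null on every $K_j$, then it is $C$-null.}

Indeed, the spaces $\Map^C(K_j,A)$ form a tower of fibrations. Their fundamental groups are finite, by induction on cells. So the $\varprojlim^1$ term in the Milnor sequence for $\pi_0$ vanishes.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{nonrealize}]
We first fix $p$. Let $X_0=S^2\cup_pe^3$, $P=SX_0$, and $P_a=P\wedge S^{aL}$. All $P_a$ are simply connected, and their homotopy groups are finite $p$-groups.

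We construct a tower ${\bf X}$ and finite numbers $r_0,r_1,\dots$ with the following properties, where $h^s\colon SX_s\to SX_0=P$ is the suspension of the composite map.
\begin{enumerate}
\item[(a)] $X_s$ is an $(s+1)$-connected finite complex with finite reduced homology.
\item[(b)] $h^s_{a,r_a}$ is not $C$-null, for $0\le a\le s$.
\end{enumerate}
We take $r_0=1$. For $a=0$, property (b) says that $h^s$ is not null-homotopic. This is true for $s=0$.

Suppose $X_s$ and $r_0,\dots,r_s$ are constructed. By (S2), the composite
\[
SX_s\xrightarrow{h^s}P\to\Map^C(S(\infty L),P_{s+1})
\]
is not null-homotopic. In other words, $h^s_{s+1,\infty}$ is not $C$-null. By (S3), there is a finite $r_{s+1}$ such that $h^s_{s+1,r_{s+1}}$ is not $C$-null.

Let $X'\to X_s$ be the $(s+2)$-connected cover. By (a), the homotopy groups of $X_s$ are finite, so (S1) applies to this map. A suspension is a homotopy pushout, so the $C$-map
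\[
\Map(SX_s,P_a)\to\Map(SX',P_a)
\]
is also a weak equivalence. It induces a bijection on $C$-homotopy classes of maps from the free complex $S(r_aL)$. Therefore, for $0\le a\le s+1$, the pullback of $h^s_{a,r_a}$ to $SX'\times S(r_aL)$ is not $C$-null.

The reduced homology groups of $X'$ are finite. So we may give $X'$ a minimal cell structure \cite[Proposition 4C.1]{hatcher}, with one $j$-cell and one $(j+1)$-cell for each cyclic summand of $\tilde{H}_j(X')$. The cells belonging to the homology in degrees at most $j$ form a finite, $(s+2)$-connected subcomplex $X'_j$ with finite reduced homology. By (S3), for large $j$, none of the finitely many maps above is $C$-null on $SX'_j\times S(r_aL)$. We take $X_{s+1}=X'_j$. This completes the induction.

Let $F^{(p)}=\hat{T}({\bf X})$, and let $h\colon F^{(p)}\to F_0\simeq P$ be the projection in \eqref{limit}. We claim that $h_{a,r_a}$ is not $C$-null for any $a$. The finite $C$-complex $P_a$ is an equivariant retract of an open subset of a representation. Therefore $\Map^C(S(r_aL),P_a)$ is a retract of an open subset of a Banach space, and so it is an ANR. Two maps to an ANR that become homotopic on an inverse limit of compact spaces already become homotopic at a finite stage \cite[Chapter I]{ms}. So if $h_{a,r_a}$ were $C$-null, then $h^s_{a,r_a}$ would be $C$-null for all large $s$. This contradicts (b) and proves the claim.

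Now let $F=\prod_pF^{(p)}$. By Lemma \ref{telescope}, each factor is $n$-connected and locally $n$-connected for all $n$. Hence so is $F$. For any $p$, the factor $F^{(p)}$ is a retract of $F$. Therefore the claim also holds for the composite $F\to F^{(p)}\to P$. By Proposition \ref{nonlinear}, $F$ is not the fixed set of a ${\bb Z}_p$-action on a compact contractible space.
\end{proof}

A nontrivial compact Lie group $G$ contains $C={\bb Z}_p$ for some $p$. We pass from $C$ to $G$ by induction. If $A$ is a based finite $C$-complex, then $G_+\wedge_CA$ is obtained from the bundle $G\times_CA$ over $G/C$ by collapsing the section of base points. It is a compact ANR, with orbit space $A/C$.

\begin{lemma}\label{induce}
If $U$ is a real $C$-representation with $\dim U>\dim G$, then the inclusion
\[
G_+\wedge_CA\subset G_+\wedge_C(S^U\wedge A)
\]
is non-equivariantly null-homotopic relative to the base point.
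\end{lemma}

\begin{proof}
The group $G$ is a free $C$-complex of dimension at most $\dim S(U)$. So there is a map $u\colon G\to S(U)$ with $u(gc^{-1})=cu(g)$ for $c\in C$. The homotopy is $[g,x]\mapsto[g,tu(g)\wedge x]$, for $0\le t\le\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jaworowski}]
We start with a free action. Embed $G$ in $U(n)$. Then $G$ acts freely on the space of injective complex linear maps from ${\bb C}^n$ to separable Hilbert space, which is a contractible open subset of a Hilbert space. Its product with $\ell^2$ is homeomorphic to $\ell^2$, and hence to the unit sphere $E$ of $\ell^2$ \cite{klee}. So $G$ acts freely on the contractible space $E$. By radial extension, $G$ acts on $\ell^2$, fixing $0$ and freely elsewhere.

Choose $m$ with $2m>\dim G$, and let
\[
B_j=G_+\wedge_CS^{jmL},\qquad (G/C)_+=B_0\subset B_1\subset B_2\subset\cdots.
\]
For $s\ge 1$, let $W_s$ be the half line $[0,\infty)$ with $B_{k-s}$ attached by its base point at each integer $k\ge s$. Let $W_0$ be obtained from $W_1$ by adding a cone on each attached $B_{k-1}$. Then $W_0\supset W_1\supset\cdots$ are locally compact ANRs with $G$-action, and $W_0$ is contractible. By Lemma \ref{induce}, each inclusion $W_{s+1}\subset W_s$ is null-homotopic. Let
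\[
T=\bigcup_{s\ge 0}W_s\times[s,s+1]\subset W_0\times[0,\infty),
\]
with the second coordinate as the height $\tau$. Then $T$ is a contractible ANR, and $T_{>s}\simeq W_s$. So each inclusion $T_{>s+1}\subset T_{>s}$ is null-homotopic.

Let $X=(T\times E)\cup\{\infty\}$, where the sets $N_s=(T_{>s}\times E)\cup\{\infty\}$ form a neighborhood basis at $\infty$. The diagonal action of $G$ fixes $\infty$ and is free elsewhere. Choose a complete metric $d\le 1$ on $T\times E$, and put $\epsilon=1/(1+\tau)$. Then
\[
d'(x,y)=|\epsilon(x)-\epsilon(y)|+\min\{\epsilon(x),\epsilon(y)\}\,d(x,y),\qquad d'(x,\infty)=\epsilon(x),
\]
is a complete metric on the separable space $X$. By Lemma \ref{point} in the appendix, $X$ is an AR.

We show that $X/G$ is not locally contractible at $\infty$. Fix $k\ge 2$. Projecting $T_{>1}$ to $W_1$ and retracting $W_1$ onto the copy of $B_{k-1}$ at $k$, we get a map
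\[
q\colon(T_{>1}\times E)/G\to(B_{k-1}\times E)/G.
\]
The target contains, as an open subset, the total space of the vector bundle $\xi=E\times_C(k-1)mL$ over $E/C$. The zero section of $\xi$ is closed in the target, and its preimage under $q$ is
\[
D=(E/C)\times(1,k+1].
\]
The height is bounded on $D$, so $D$ is closed in $N_1/G$. By excision, the pullback of the Thom class of $\xi$ defines a class in the singular cohomology of the pair $(N_1/G,\,N_1/G-D)$, and hence a class in $H^{2(k-1)m}(N_1/G;{\bb Z})$. Its restriction to $(E/C)\times\{k\}$ is the Euler class
\[
c_1(L)^{(k-1)m}\in H^{2(k-1)m}(E/C;{\bb Z}).
\]
This is nonzero, because $E/C$ is a $K({\bb Z}_p,1)$. Therefore $(E/C)\times\{k\}$ is not contractible in $N_1/G$. Every neighborhood of $\infty$ contains such a subspace for large $k$. So no neighborhood of $\infty$ is contractible in $N_1/G$.

Finally, $X\times\ell^2\cong\ell^2$, and the diagonal action on it has one fixed point and is free elsewhere. Its orbit space retracts onto $X/G$, so it is not locally contractible. Since the orbit space of a $G$-ANR is an ANR \cite{antonyan1}, the action is not a $G$-ANR.
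\end{proof}

\section{Calculations and Examples}
\label{calculation}

Let $d=2p-2$ for odd $p$, and $d=8$ for $p=2$. By Adams \cite[Section 12]{adams}, for large $n$ the Moore space $M=S^n\cup_pe^{n+1}$ has a map $\Sigma^dM\to M$ that induces an isomorphism on $\tilde{K}^*\cong{\bb Z}_p$. By iteration, there is such a map $v\colon\Sigma^kM\to M$ for every positive multiple $k$ of $d$. We take $M$ to be a simplicial complex, and let
\[
F=\hat{T}(M\xleftarrow{v}\Sigma^kM\xleftarrow{\Sigma^kv}\Sigma^{2k}M\leftarrow\cdots).
\]

\begin{proposition}\label{adams}
The space $F$ is the fixed set of a ${\bb Z}_p$-action on the Hilbert cube. For every ${\bb Z}_p$-action on a compact contractible space $X$ with fixed set $F$, we have $\tilde{K}^*(X/{\bb Z}_p)\cong({\bb Z}_p)^{p-1}$.
\end{proposition}

\begin{proof}
The first statement is Theorem \ref{realize} with $M_s=M$ and $v_s=v$. By \eqref{limit} and the continuity of $K$-theory,
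\[
\tilde{K}^*(F)=\varinjlim\tilde{K}^*(S\Sigma^{ks}M)\cong{\bb Z}_p.
\]
The second statement now follows from Proposition \ref{ktheory}.
\end{proof}

Example \ref{ex1} is the case $p=2$ and $k=8$. Example \ref{ex2} is the space $F^{(2)}$ in the proof of Theorem \ref{nonrealize}, and Example \ref{ex3} is Theorem \ref{jaworowski} for $G={\bb Z}_2$.

\begin{proof}[Proof of Theorem \ref{orbit}]
Let $C={\bb Z}_p\subset G$, and choose the multiple $k$ of $d$ so that $k(p-1)>\dim G$. Let ${\bf A}$ be the tower \eqref{bonding} for $M_s=M$ and $v_s=v$. Each map of ${\bf A}$ factors through an inclusion induced by $S^0\subset S^{kV}$. By Lemma \ref{induce}, all maps in the tower $G_+\wedge_C{\bf A}$ are null-homotopic. By Lemma \ref{telescope},
\[
X=\hat{T}(G_+\wedge_C{\bf A})
\]
is a compact AR with $G$-action. Its isotropy groups are $G$, the conjugates of $C$, and the trivial group. Its orbit space is
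\[
X/G=\hat{T}({\bf A}/C)=\hat{T}({\bf A})/C.
\]

The space $\hat{T}({\bf A})$ is a compact AR with $C$-fixed set $F$. So Proposition \ref{adams} gives $\tilde{K}^*(X/G)\cong({\bb Z}_p)^{p-1}$, and $X/G$ is not contractible. On the other hand, $A_s/C$ is a $ks$-fold suspension of a finite complex. By Lemma \ref{telescope}, all homotopy groups of $X/G$ vanish. An ANR with vanishing homotopy groups is contractible. Therefore $X/G$ is not an ANR.

Let $G$ act trivially on $Q$. Then $X\times Q$ is a Hilbert cube, and its orbit space $(X/G)\times Q$ is homotopy equivalent to $X/G$. So it has all the stated properties.
\end{proof}

The same behavior occurs in every homotopy type considered in \cite{cwy}.

\begin{example}
Let $Y$ be a connected finite complex with trivial action, and let ${\bb Z}_p$ act on $Q$ with fixed set $F$. Then $Y\times Q$ is a compact ANR with semi-free action, and its projection to $Y$ is an equivariant map and a homotopy equivalence. The induced maps from the fixed set $Y\times F$ and from the orbit space $Y\times(Q/{\bb Z}_p)$ to $Y$ are both weak homotopy equivalences. Neither induces an isomorphism in $K$-theory. So neither the fixed set nor the orbit space has the homotopy type of a CW-complex.
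\end{example}

\section{Appendix: Adding a Point to an AR}

The following criterion is of a standard kind in the theory of retracts, and we include the proof. We say that $V\subset U$ has the {\em extension property for $Z$} if every map from a closed subset of $Z$ to $V$ extends to a map $Z\to U$.

\begin{lemma}\label{point}
Suppose $X$ is metrizable, $x_0\in X$ is not isolated, and $X-x_0$ is an AR.
\begin{enumerate}
\item Let $Z$ be metrizable. Suppose every neighborhood $U$ of $x_0$ contains a neighborhood $V$ such that $V-x_0\subset U-x_0$ has the extension property for $Z$. Then every map from a closed subset of $Z$ to $X$ extends over $Z$.
\item Suppose every neighborhood $U$ of $x_0$ contains a neighborhood $V$ such that $V-x_0\subset U-x_0$ is null-homotopic. Then $X$ is an AR.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, put $U_j=X$ for $j\le 0$. Choose a neighborhood basis $U_1\supset U_2\supset\cdots$ at $x_0$, such that $U_j-x_0\subset U_{j-1}-x_0$ has the extension property for $Z$. For $j\le 0$ this holds because $X-x_0$ is an AR. Choose a continuous function $\lambda\colon X\to[0,\infty]$ that is infinite exactly at $x_0$ and satisfies $\{\lambda\ge j\}\subset U_j$.

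Let $B\subset Z$ be closed and nonempty, and let $f\colon B\to X$ be a map. Extend $\lambda f$ to $\mu\colon Z\to[0,\infty]$. After replacing $\mu(z)$ by its minimum with $1/\operatorname{dist}(z,B)$, we have $\mu^{-1}(\infty)=f^{-1}(x_0)$. Let $Z_j=\mu^{-1}[j,j+1]$.

For even $j$, the sets $Z_j$ are disjoint, and $f$ maps $B\cap Z_j$ into $U_j-x_0$. We extend it to $Z_j\to U_{j-1}-x_0$. For odd $j$, the map is now defined on the closed set $Z_j\cap(B\cup Z_{j-1}\cup Z_{j+1})$, with values in $U_{j-2}-x_0$. We extend it to $Z_j\to U_{j-3}-x_0$. The result is continuous where $\mu$ is finite, because the $Z_j$ form a locally finite closed cover there. It is continuous where $\mu$ is infinite, because it maps $\{\mu\ge j\}$ into $U_{j-3}$.

For the second part, we may take $U$ open, so that $U-x_0$ is an ANR. A map from a closed subset of any metrizable $Z$ to $V-x_0$ is homotopic in $U-x_0$ to a constant. By Borsuk's homotopy extension theorem \cite[Chapter IV]{hu}, it extends to $Z\to U-x_0$. So the first part applies to every $Z$.
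\end{proof}

\begin{proof}[Proof of Lemma \ref{telescope}]
The space $T=\hat{T}({\bf A})-\infty$ is a contractible ANR, and therefore an AR. The sets $T_{>s}\cup\{\infty\}$ form a neighborhood basis at $\infty$, and $T_{>s+1}\subset T_{>s}$ is homotopy equivalent to $A_{s+2}\to A_{s+1}$. So the first statement follows from the second part of Lemma \ref{point}.

For the second statement, we use the theorem of Kuratowski and Dugundji \cite[Chapter V]{hu}. It says that a metrizable space $W$ is $n$-connected and locally $n$-connected if and only if $W\subset W$ has the extension property for all metrizable $Z$ of dimension at most $n+1$. Given $n$, the ANR $T_{>s}$ is $n$-connected for all large $s$. So the first part of Lemma \ref{point} applies to all such $Z$. By the same theorem, $\hat{T}({\bf A})$ is $n$-connected and locally $n$-connected.
\end{proof}

\end{document}
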